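\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{\bf Example}
\renewenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\Box$\par\vskip3mm}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\soc}{{\rm soc}}
\newcommand{\Tt}{\mathcal{T}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}

\begin{document}
\title[The Dickson Splitting Conjecture]{The Dickson Splitting Conjecture for Countably Generated Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Dickson splitting conjecture for every countably generated algebra $R$ over an uncountable field which has characteristic zero or is algebraically closed: if the semiartinian part of every left $R$-module splits off, then $R$ is left semiartinian. No chain condition or polynomial identity is assumed. For the same algebras we show that splitting of the singular torsion forces an essential socle, which gives a noncommutative form of Rotman's theorem, and that Noetherian V-rings are semisimple. We also determine all perfect fields over which these statements hold: they are the uncountable ones having no finite extension of degree divisible by the characteristic.
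\end{abstract}

\thanks{2020 \textit{Mathematics Subject Classification}. 16S90, 16D50, 16P60, 18E40}
\keywords{torsion theory, splitting, semiartinian, singular submodule, V-ring}
\maketitle

\section*{Introduction}

Two theorems of 1960 describe when torsion splits off over a commutative domain. By Kaplansky \cite{K}, this happens for all finitely generated modules exactly over Pr\"ufer domains, and by Rotman \cite{Rot}, it happens for all modules only over fields. The same questions make sense for any torsion theory. They were studied at length for the singular torsion \cite{CS,G,T}, and later for the rational modules over the dual of a coalgebra. In that setting the analogue of Rotman's theorem is due to N\u{a}st\u{a}sescu and Torrecillas \cite{NT}, and the analogue of Kaplansky's theorem is Iovanov's classification by triangular matrix coalgebras \cite{I1}.

\vspace{.3cm}

Every ring carries the torsion theory generated by its simple modules, introduced by Dickson \cite{D1}. Its torsion modules are the {\it semiartinian} ones, that is, those whose nonzero quotients all have nonzero socle. If $R$ is left semiartinian, every left module is torsion and the theory splits trivially. The {\it Dickson splitting conjecture} asserts that it splits in no other case. For commutative rings we refer to \cite{D2,TF}. Iovanov, N\u{a}st\u{a}sescu and Torrecillas proved the conjecture for duals of coalgebras \cite{INT}; see also \cite{I2}. In general it is false. Cozzens \cite{Co} found simple principal ideal domains, other than division rings, whose torsion modules are all injective, so Rotman's theorem fails for them too. They are Noetherian V-rings, meaning that their simple modules are injective, and Noetherian V-domains exist in every global dimension \cite{CJ}.

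\vspace{.3cm}

Here we show that no such example can be a finitely generated algebra over $\CC$. More generally, consider the following condition on a field $k$:
\begin{itemize}
\item[$(*)$] {\it $k$ is uncountable, and no finite extension of $k$ has degree divisible by the characteristic of $k$.}
\end{itemize}
It holds for uncountable fields of characteristic zero and for uncountable algebraically closed fields. We prove that {\it the Dickson splitting conjecture is true for every countably generated algebra over a field satisfying} $(*)$ (Theorem \ref{t.Dickson}). For these algebras we also show that the singular torsion can split only when the socle is essential (Theorem \ref{t.singular}). Consequently Rotman's theorem holds for countably generated Ore domains, and countably generated Noetherian V-algebras are semisimple. The condition $(*)$ is exact: over a perfect field, it is equivalent to the conjecture for countably generated algebras, and also to each of the last two statements (Theorem \ref{t.fields}).

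\vspace{.3cm}

The algebras considered may be simple and need not be Noetherian, so we work with one parameter families of modules in place of ideals. Section \ref{sec.1} contains general consequences of splitting, which suffice for algebraic algebras. In Section \ref{sec.2} we consider a finitely generated torsion-free module $C$ with an endomorphism $t$ such that $C/(t-\lambda)C$ is nonzero and torsion for general $\lambda\in k$. We show that splitting produces a second endomorphism which acts as a derivation in $t$. It also forces every endomorphism of $C$ to act locally finitely on the maps from $C$ to a torsion module. In characteristic zero these two facts contradict each other. In characteristic $p$ they produce a central simple algebra of degree $p$ over the function field of a curve, and Tsen's theorem leads to a contradiction. In Section \ref{sec.3} we construct such a $C$ from any transcendental element and prove the splitting theorems. Section \ref{sec.4} gives counterexamples over the remaining perfect fields.

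\vspace{.3cm}

Several tools are classical. The arguments with uncountable base fields go back to Amitsur \cite{Am}; for another structure theorem special to finitely generated complex algebras, see \cite{GS}. Proposition \ref{p.tel} is the telescope argument of Bass \cite{B}, in the Mittag-Leffler form used for Baer's splitting problem in \cite{ABH}. The use of almost disjoint sets in Proposition \ref{p.Goldie} follows Osofsky \cite{O1}, and related finiteness results for the singular torsion are in \cite{G}. The counterexamples adapt the twisted Laurent polynomial rings of \cite{Co,O2}.

\section{Splitting Torsion Theories}\label{sec.1}

Throughout, $R$ is a countably generated algebra over a field $k$; equivalently, $\dim_kR$ is countable. Modules are left modules, and a module is countably generated if and only if it has countable dimension. Maps are written on the left, so $\Hom_R(C,T)$ is a right $\End_R(C)$-module under composition. For torsion theories, singular submodules and Goldie dimension we refer to \cite{St}.

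Let $\Tt$ be a hereditary torsion class, and write $\tau(M)$ for the torsion submodule of $M$. Unless another ring is mentioned, the words torsion and torsion-free refer to $\Tt$. The {\it closure} $N^c$ of a submodule $N\subseteq M$ is defined by $N^c/N=\tau(M/N)$. Since $\Tt$ is hereditary, $(N\cap N')^c=N^c\cap N'^c$. In this section and the next we make the following assumption:
\begin{itemize}
\item[(S)] {\it $\Tt$ contains all simple modules, and $\tau(M)$ is a direct summand of $M$ for every countably generated module $M$.}
\end{itemize}
Thus $\Ext^1_R(F,T)=0$ whenever $F$ is torsion-free, $T$ is torsion, and both are countably generated.

\begin{proposition}\label{p.tel}
Let $C$ be a finitely generated torsion-free module and let $\varphi_0,\varphi_1,\dots$ be injective endomorphisms of $C$. Let $h_n:C\rightarrow T_n$, $n\geq 0$, be maps to countably generated torsion modules. Then for every sufficiently large $n$ there is $g:C\rightarrow T_n$ with
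$$h_n\varphi_{n-1}\cdots\varphi_0=g\,\varphi_n\varphi_{n-1}\cdots\varphi_0 .$$
\end{proposition}
\begin{proof}
The direct limit $F$ of the maps $\varphi_n$ is a union of copies of $C$, so it is torsion-free. There is an exact sequence
$$0\rightarrow C^{(\NN)}\rightarrow C^{(\NN)}\rightarrow F\rightarrow 0$$
whose first map sends $\iota_n(c)$ to $\iota_n(c)-\iota_{n+1}\varphi_n(c)$, where the $\iota_n$ are the canonical injections. Put $T=\bigoplus_nT_n$ and regard each $h_n$ as a map to $T$. Since $\Ext^1_R(F,T)=0$, there are $g_n:C\rightarrow T$ with $h_n=g_n-g_{n+1}\varphi_n$ for all $n$. Hence
$$g_0=h_0+h_1\varphi_0+\dots+h_n\varphi_{n-1}\cdots\varphi_0+g_{n+1}\varphi_n\cdots\varphi_0 .$$
As $C$ is finitely generated, the component of $g_0$ in $T_n$ is zero for large $n$. Projecting onto $T_n$ gives the result.
\end{proof}

\begin{proposition}\label{p.Goldie}
Every finitely generated torsion-free module has finite Goldie dimension.
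\end{proposition}
\begin{proof}
First note that a nonzero countably generated module $M$ has a nonzero torsion quotient. Indeed, if $N$ is a maximal submodule of a nonzero cyclic submodule of $M$, then $\tau(M/N)$ is a nonzero direct summand of $M/N$.

Suppose that a finitely generated torsion-free module $X$ contains a direct sum $\bigoplus_{i\in\NN}C_i$ of nonzero submodules. For $I\subseteq\NN$ let $X_I$ be the closure of $\bigoplus_{i\in I}C_i$, so that $X_I\cap X_J=X_{I\cap J}$. Let $X'$ be the union of the $X_I$ with $I$ finite.

We claim that $X_I\subseteq X'$ for some infinite $I$. Take uncountably many infinite sets $I_\alpha\subseteq\NN$ with pairwise finite intersections. If the claim fails, we can choose $x_\alpha\in X_{I_\alpha}\setminus X'$ for each $\alpha$. Since $\dim_kX$ is countable, some $x_\alpha$ is a linear combination of elements $x_{\beta_1},\dots,x_{\beta_r}$ with all $\beta_j\neq\alpha$. Then $x_\alpha\in X_{I_\alpha}\cap X_{I_{\beta_1}\cup\dots\cup I_{\beta_r}}\subseteq X'$, a contradiction.

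For such an $I$, the module $X_I$ is the increasing union of its proper submodules $Y_n=X_{I\cap[0,n]}$. Choose nonzero maps $g_n:X_I\rightarrow T_n$ onto torsion modules, with $g_n(Y_n)=0$. Together they define a map $g:X_I\rightarrow\bigoplus_nT_n$. It extends to $X$, because $X/X_I$ is torsion-free. But $X$ is finitely generated, so only finitely many components of the extension are nonzero, a contradiction.
\end{proof}

The next result applies to $M=B=R$ when $R$ is algebraic. We will also need it for modules obtained from simple ones by extension of scalars.

\begin{proposition}\label{p.alg}
Let $B$ be an algebraic $k$-algebra and let $M$ be an $R$-$B$-bimodule, finitely generated over $R$. Assume that $I\mapsto MI$ is an isomorphism from the lattice of left ideals of $B$ onto the lattice of $R$-submodules of $M$. Then $M$ is torsion.
\end{proposition}
\begin{proof}
By (S) and Proposition \ref{p.Goldie}, we have $M=\tau(M)\oplus F_1\oplus\dots\oplus F_r$ with the $F_i$ nonzero, indecomposable and torsion-free. The corresponding decomposition of $B$ gives orthogonal idempotents $e_0,\dots,e_r$ with sum $1$ such that $\tau(M)=Me_0$ and $F_i=Me_i$. Suppose that $r>0$, and let $1\leq i\leq r$.

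The algebra $e_iBe_i$ is algebraic and has no nontrivial idempotents, so each of its elements is invertible or nilpotent. It is therefore local, and $Be_i$ has a largest proper submodule. So $F_i$ has a largest proper submodule $N_i$. We have $N_i\neq 0$, since simple modules are torsion.

Every nonzero quotient of $F_i$ is indecomposable, hence is either torsion or torsion-free. Given $0\neq N\subseteq F_i$, let $N'$ be a maximal submodule of a nonzero cyclic submodule of $N$. Then $F_i/N'$ contains a simple module, so it is torsion, and so is $F_i/N$. Thus every nonzero map from $F_i$ to a torsion-free module is injective.

Write $N_i=MI$ with $0\neq I\subseteq Be_i$, and choose $j$ and $0\neq b\in e_jI$. Right multiplication by $b$ maps $Me_j$ onto $M(Bb)$, which is a nonzero submodule of $N_i$. Hence $j\neq 0$, and $b\in e_jBe_i$ gives a map $F_j\rightarrow F_i$ which is injective and not surjective. There is such a $j$ for every $i$, and the indices must eventually repeat. Composing along a cycle, we obtain an element of some $e_iBe_i$ whose action on $F_i$ is injective and not surjective. It is neither nilpotent nor invertible, a contradiction.
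\end{proof}

\section{One Parameter Families of Modules}\label{sec.2}

In this section $k$ is uncountable, and $K=k(t)$. We recall Amitsur's observation \cite{Am}. Let $\varphi$ be a linear operator on a vector space of countable dimension. Then $\varphi-\nu$ is injective for all but countably many $\nu\in k$. If $\varphi-\nu$ is bijective for uncountably many $\nu$, then $\varphi$ is {\it locally finite}: every vector $v$ is killed by a nonzero polynomial in $\varphi$. To see this, clear denominators in a linear dependence among the vectors $(\varphi-\nu)^{-1}v$.

\begin{proposition}\label{p.locfin}
Let $C$ be finitely generated and torsion-free, and let $T$ be countably generated and torsion. Then every $\varphi\in\End_R(C)$ acts locally finitely on $\Hom_R(C,T)$.
\end{proposition}
\begin{proof}
Both $C$ and $H=\Hom_R(C,T)$ have countable dimension. So for all but countably many $\nu$, the endomorphism $\psi=\varphi-\nu$ acts injectively on both. Let $h\in H$, and apply Proposition \ref{p.tel} with $\varphi_n=\psi$, $T_n=T$ and $h_n=h$. We get $h\psi^n=g\psi^{n+1}$ for some $n$ and some $g\in H$, whence $h=g\psi$. Thus $\psi$ is bijective on $H$, and Amitsur's observation applies.
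\end{proof}

By a {\it family} we mean a nonzero $R[t]$-module $C$ which is finitely generated over $R$ and has no $k[t]$-torsion. Its {\it fibers} are the $R$-modules $C_\lambda=C/(t-\lambda)C$, $\lambda\in k$, and we write $\pi_\lambda:C\rightarrow C_\lambda$ for the projection. Its {\it generic fiber} is $C_K=C\otimes_{k[t]}K$. As an $R$-module, $C_K$ is the directed union of the copies $f^{-1}C$ of $C$, for $0\neq f\in k[t]$.

We will compare these fibers as follows. Choose $k$-bases of $R$ and $C$, the first containing $1$. Let $k_0\subseteq k$ be a countable subfield containing the structure constants of $R$ and of the actions of $R$ and $t$ on $C$. We may enlarge $k_0$ to contain the matrix entries of any given endomorphism of $C$. Let $R^\circ$ and $C^\circ$ be the $k_0$-spans of the two bases. Finitely many basis elements generate $C$ over $R$, and these generate $C^\circ$ over $R^\circ$. Put
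$$K_0=k_0(t),\qquad S=C^\circ\otimes_{k_0[t]}K_0 .$$
Call $\lambda\in k$ {\it generic} if it is transcendental over $k_0$. This excludes only countably many elements. A generic $\lambda$ makes $k$ a field extension of $K_0$ through $t\mapsto\lambda$, and we have
\begin{equation}\label{e.model}
C_K=S\otimes_{K_0}K,\qquad C_\lambda=S\otimes_{K_0}k .
\end{equation}
In particular $C_\lambda\neq 0$ for generic $\lambda$.

We call a family $C$ a {\it $\Tt$-curve} if $C$ is torsion-free and $C_\lambda$ is torsion for all but countably many $\lambda$. Our aim is to show that (S) and $(*)$ leave no room for $\Tt$-curves. The main step is the construction of a derivation.

\begin{proposition}\label{p.der}
If $C$ is a $\Tt$-curve, then there are $d\in\End_R(C)$ and $0\neq q\in k[t]$ such that $dt-td=q(t)$.
\end{proposition}
\begin{proof}
Choose distinct generic elements $\lambda_0,\lambda_1,\dots$ whose fibers are torsion. Apply Proposition \ref{p.tel} to $\varphi_n=t-\lambda_n$ and $h_n=\pi_{\lambda_n}$. The $\varphi_n$ commute, and
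$$h_n\varphi_{n-1}\cdots\varphi_0=(\lambda_n-\lambda_{n-1})\cdots(\lambda_n-\lambda_0)\,\pi_{\lambda_n}$$
is a nonzero scalar multiple of $\pi_{\lambda_n}$. So for some $\lambda=\lambda_n$ there is an $R$-linear map $g:C\rightarrow C_\lambda$ with
$$\pi_\lambda(c)=g(tc)-\lambda g(c)\qquad\hbox{for all }c\in C .$$
Regard $k$ as an extension of $K_0$ through this $\lambda$, and choose a $K_0$-linear map $\rho:k\rightarrow K_0$ with $\rho(1)=1$. By (\ref{e.model}), it gives a map $1\otimes\rho:C_\lambda\rightarrow S$ which is both $R^\circ$-linear and $K_0$-linear. Let $\delta:C^\circ\rightarrow S$ be the restriction of $(1\otimes\rho)g$. Applying $1\otimes\rho$ to the last equation gives
$$c=\delta(tc)-t\delta(c)\qquad\hbox{for all }c\in C^\circ .$$
Since $\delta$ is $R^\circ$-linear and $C^\circ$ is finitely generated, there is $0\neq q\in k_0[t]$ with $q\delta(C^\circ)\subseteq C^\circ$. Take $d$ to be the $k$-linear extension of $q\delta$ to $C$.
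\end{proof}

\begin{proposition}\label{p.char0}
If $k$ has characteristic zero, there are no $\Tt$-curves.
\end{proposition}
\begin{proof}
Let $C$ be a $\Tt$-curve, take $d$ and $q$ from Proposition \ref{p.der}, and let $\partial$ be the derivation $f\mapsto qf'$ of $k[t]$. In $\End_R(C)$ we have $df=fd+\partial(f)$, and hence
$$d^{\,j}f=\sum_{i=0}^j\binom{j}{i}\partial^i(f)\,d^{\,j-i}\qquad\hbox{for }f\in k[t].$$
Choose $\lambda$ such that $q(\lambda)\neq 0$ and $C_\lambda$ is nonzero and torsion. By Proposition \ref{p.locfin}, $\pi_\lambda P(d)=0$ for some monic polynomial $P$, say of degree $n$. Put $f=(t-\lambda)^n$. The value of $\partial^i(f)$ at $\lambda$ is zero for $i<n$ and is $n!\,q(\lambda)^n$ for $i=n$. Therefore
$$0=\pi_\lambda P(d)f=n!\,q(\lambda)^n\,\pi_\lambda\neq 0,$$
a contradiction.
\end{proof}

\begin{proposition}\label{p.charp}
If $k$ has characteristic $p>0$ and satisfies $(*)$, there are no $\Tt$-curves.
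\end{proposition}
\begin{proof}
Note that $k$ is perfect, as it has no extension of degree $p$. Suppose there is a $\Tt$-curve. By Proposition \ref{p.Goldie} we may choose one, $C$, of least finite Goldie dimension over $R$. The $R$-module $C_K$ is torsion-free and has the same Goldie dimension, being a directed union of copies of $C$.

Take $d$ and $q$ from Proposition \ref{p.der}. The map $\delta=q^{-1}d:C\rightarrow C_K$ satisfies $\delta(fc)=f\delta(c)+f'c$ for $f\in k[t]$. The same formula with $f\in K$ extends it to an $R$-linear endomorphism $\delta$ of $C_K$, with $\delta f-f\delta=f'$ for all $f\in K$. The $p$-th derivative of a rational function is zero, so $z=\delta^p$ commutes with $K$.

We show that $z$ is algebraic over $K$. Choose $0\neq r\in k[t]$ such that $e=rz$ maps $C$ into itself, and enlarge $k_0$ so that $e(C^\circ)\subseteq C^\circ$. As $e$ commutes with $t$, it induces a $K_0$-linear operator on $S$. Its actions on the fibers in (\ref{e.model}) come from this operator by extension of scalars. Take a generic $\lambda$ with $C_\lambda$ torsion. Proposition \ref{p.locfin} gives a nonzero polynomial $P$ over $k$ with $\pi_\lambda P(e)=0$, that is, $P(e)=0$ on $S\otimes_{K_0}k$. So the powers of $e$ on $S$ are linearly dependent over $K_0$. Hence $e$, and with it $z$, is algebraic over $K$ as an operator on $C_K$.

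Put $K'=k(t^p)$, and let $A$ be the subring of $\End_R(C_K)$ generated by $K$ and $\delta$. It is spanned over its central subring $K'[z]$ by the elements $t^i\delta^j$ with $0\leq i,j<p$. Thus $A$ is a finite dimensional $K'$-algebra. Let $\overline{A}$ be a simple factor ring of $A$ and let $Z$ be its center, a finite extension of $K'$. Then $\dim_Z\overline{A}\leq p^2$. Taking reduced traces in $\delta t-t\delta=1$ shows that the degree of $\overline{A}$ is divisible by $p$, so it equals $p$.

By Tsen's theorem, a function field in one variable over an algebraically closed field has trivial Brauer group \cite[II.3]{Se}. Hence $\overline{A}$ is split by the compositum $Zk'$ for some finite Galois extension $k'$ of $k$. The index of $\overline{A}$ divides $[Zk':Z]$, which divides $[k':k]$ and so is prime to $p$. Thus $\overline{A}\cong M_p(Z)$. Idempotents lift along surjections of finite dimensional algebras, so $A$ contains an idempotent $\varepsilon\neq 0,1$.

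Consider the finitely generated $R$-module $C'=\varepsilon(C)\subseteq C_K$. Since $\varepsilon$ commutes with $K'$ and $C_K=K'C$, this module is nonzero and stable under $t^p$. It is torsion-free, and it is a family with $t^p$ as parameter. Its fiber at $\lambda^p$ is a quotient of $C/(t-\lambda)^pC$, which is torsion whenever $C_\lambda$ is. As $k$ is perfect, $C'$ is a $\Tt$-curve. But $C'$ lies in the proper direct summand $\varepsilon(C_K)$ of $C_K$, so its Goldie dimension is smaller than that of $C$. This contradicts the choice of $C$.
\end{proof}

\section{The Splitting Theorems}\label{sec.3}

It remains to construct curves. We use a standard fact on extension of scalars. Let $\Lambda$ be an algebra over a field $K_0$, let $S$ be a simple $\Lambda$-module, and put $\Delta=\End_\Lambda(S)^{\rm op}$. For every field extension $L$ of $K_0$, the map $I\mapsto(S\otimes_{K_0}L)I$ is a lattice isomorphism
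\begin{equation}\label{e.lattice}
\{\hbox{left ideals of }\Delta\otimes_{K_0}L\}\longrightarrow\{\Lambda\otimes_{K_0}L\hbox{-submodules of }S\otimes_{K_0}L\}.
\end{equation}
Indeed, the $\Lambda$-submodules of the isotypic module $S\otimes_\Delta(\Delta\otimes_{K_0}L)$ correspond to the left $\Delta$-subspaces of $\Delta\otimes_{K_0}L$, and the $L$-stable ones correspond to the left ideals. The following proposition makes no splitting assumption.

\begin{proposition}\label{p.family}
Let $k$ be uncountable, and suppose $R$ is not algebraic over $k$. Then there is a family $C$ with $\soc_R(C)=0$ such that, for all but countably many $\lambda$, the module $M=C_\lambda$ satisfies the hypothesis of Proposition \ref{p.alg} for some algebraic algebra $B$.
\end{proposition}
\begin{proof}
Let $a\in R$ be transcendental, and let $t$ act on $R$ as right multiplication by $a$. Then $R\otimes_{k[t]}K$ is a cyclic $R\otimes_kK$-module. It is nonzero, since it contains $k[a]\otimes_{k[t]}K$. Let $V$ be a simple quotient of it, and let $v\in V$ be the image of $1\otimes 1$. Since $tv=av$, the module $C=Rv$ is stable under $t$. It is a family with $C_K=V$.

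The socle of $V$ as an $R$-module is stable under $K$, so it is $0$ or $V$. In the second case $C$ would have finite length, and all the injective endomorphisms $t-\nu$ of $C$ would be bijective. Then $t$ would be locally finite on $C$, whereas $C$ has no $k[t]$-torsion. So $\soc_R(C)=0$.

Take $k_0$, $R^\circ$, $K_0$ and $S$ as in Section \ref{sec.2}, and put $\Lambda=R^\circ\otimes_{k_0}K_0$. Since $S\otimes_{K_0}K=V$ is simple over $\Lambda\otimes_{K_0}K=R\otimes_kK$, the $\Lambda$-module $S$ is simple. The set $S$ is countable, so $\Delta=\End_\Lambda(S)^{\rm op}$ is countable too. By (\ref{e.lattice}), $\Delta\otimes_{K_0}K$ is a division algebra. It has countable dimension over the uncountable field $K$, so it is algebraic over $K$ by Amitsur's observation.

It follows that $\Delta\otimes_{K_0}L$ is algebraic over $L$ for every field extension $L$ of $K_0$. To see this, let $b=\sum_{i=1}^m\delta_i\otimes c_i$ be an element of it, and consider
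$$u=\sum_{i=1}^m\delta_i\otimes X_i\in\Delta\otimes_{K_0}K_0[X_1,\dots,X_m].$$
The field $K$ has infinite transcendence degree over $K_0$, so $K_0(X_1,\dots,X_m)$ embeds in $K$ over $K_0$. Hence $1,u,\dots,u^n$ are linearly dependent over $K_0(X_1,\dots,X_m)$ for some $n$. Their coordinates in a $K_0$-basis of $\Delta$ form a matrix of polynomials whose minors of order $n+1$ vanish. Substituting $c_i$ for $X_i$ shows that $1,b,\dots,b^n$ are linearly dependent over $L$.

Now let $\lambda$ be generic, and take $L=k$, with $t$ acting as $\lambda$. Then $\Lambda\otimes_{K_0}L=R$ and $S\otimes_{K_0}L=C_\lambda$. By (\ref{e.lattice}), the algebra $B=\Delta\otimes_{K_0}L$ has the required properties.
\end{proof}

We can now prove the Dickson splitting conjecture. Only countably generated modules need to be tested.

\begin{theorem}\label{t.Dickson}
Let $R$ be a countably generated algebra over a field satisfying $(*)$. The following are equivalent.\\
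(i) The semiartinian part of every left $R$-module splits off.\\
(ii) The semiartinian part of every countably generated left $R$-module splits off.\\
(iii) $R$ is left semiartinian.
\end{theorem}
\begin{proof}
Clearly (iii)$\Rightarrow$(i)$\Rightarrow$(ii). Assume (ii), so that the class $\Tt$ of semiartinian modules satisfies (S). If $R$ is not algebraic, take the family $C$ of Proposition \ref{p.family}. It is torsion-free, and all but countably many of its fibers are torsion by Proposition \ref{p.alg}. So it is a $\Tt$-curve, contrary to Propositions \ref{p.char0} and \ref{p.charp}. Hence $R$ is algebraic, and Proposition \ref{p.alg} with $M=B=R$ gives (iii).
\end{proof}

The same method applies to the singular torsion. Recall that the {\it singular submodule} $Z(M)$ consists of the elements whose annihilator is an essential left ideal. When $Z({}_RR)=0$, the singular modules form a hereditary torsion class whose torsion submodules are the $Z(M)$.

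\begin{theorem}\label{t.singular}
Let $R$ be a countably generated algebra over a field satisfying $(*)$. If $Z(M)$ splits off in every countably generated left $R$-module $M$, then the left socle of $R$ is an essential left ideal.
\end{theorem}
\begin{proof}
The summand $Z({}_RR)$ contains no nonzero idempotent, so it is zero. Let $I$ be the closure of $\soc({}_RR)$ in $R$ for the singular torsion theory. It is a two-sided ideal, $\soc({}_RR)$ is essential in it, and $R/I$ is a nonsingular $R$-module. We must show that $I=R$.

A simple submodule of $R/I$ would be nonsingular, hence projective, and would lift to a minimal left ideal not contained in $I$. So $R/I$ has zero socle. Also, since $R/I$ is nonsingular, a left ideal $J\supseteq I$ is essential in $R$ if and only if $J/I$ is essential in $R/I$. Thus an $R/I$-module has the same singular submodule over $R/I$ as over $R$. If $I\neq R$, we may therefore replace $R$ by $R/I$ and assume that $R$ is nonzero and nonsingular, with zero left socle.

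Now every maximal left ideal is essential, so the class $\Tt$ of singular modules satisfies (S). Since $R$ is not torsion, Proposition \ref{p.alg} shows that it contains a transcendental element $a$. By Proposition \ref{p.Goldie}, $R$ has finite Goldie dimension. Being nonsingular, it then has the ascending chain condition on left annihilators.

Choose $0\neq f\in k[t]$ for which the left annihilator of $f(a)$ is maximal. Put $C=Rf(a)$, and let $t$ act as right multiplication by $a$. For $0\neq g\in k[t]$, the relation $rf(a)g(a)=0$ implies $rf(a)=0$, so $C$ is a family. It is torsion-free. Each $(t-\lambda)C$ is isomorphic to $C$, so it has the same finite Goldie dimension and is essential in $C$. Hence all fibers are singular. Thus $C$ is a $\Tt$-curve, contrary to Propositions \ref{p.char0} and \ref{p.charp}.
\end{proof}

\begin{corollary}\label{c.Rotman}
Let $R$ be a left Ore domain which is a countably generated algebra over a field $k$ satisfying $(*)$. If the torsion submodule of every left $R$-module splits off, then $R$ is a division algebra. If moreover $k$ is algebraically closed, then $R=k$.
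\end{corollary}
\begin{proof}
Over a left Ore domain the usual torsion is the singular torsion, and a domain with nonzero socle is a division ring. A division algebra of countable dimension over an uncountable field is algebraic, which gives the last statement.
\end{proof}

\begin{corollary}\label{c.V}
Let $R$ be a countably generated algebra over a field satisfying $(*)$. If every semisimple left $R$-module is injective, then $R$ is semisimple Artinian. This applies in particular when $R$ is a left Noetherian left V-ring.
\end{corollary}
\begin{proof}
For every module $M$, the socle is a direct summand whose complement has zero socle. So $\soc(M)$ is the semiartinian part of $M$, and it splits off. Theorem \ref{t.Dickson} gives $R=\soc({}_RR)$.
\end{proof}

\section{Examples and the Role of the Base Field}\label{sec.4}

We show that both parts of $(*)$ are needed. The following criterion is the one behind the examples of \cite{Co,O2}, and we include its short proof.

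\begin{proposition}\label{p.Laurent}
Let $\sigma$ be an automorphism of a field $L$, and put $R=L[x,x^{-1};\sigma]$. Assume that $x-1$ acts surjectively on every $R$-module which is finite dimensional over $L$. Then $R$ is a Noetherian domain with zero socle, its semiartinian modules are its torsion modules, and all of these are injective.
\end{proposition}
\begin{proof}
The ring $R$ is a principal left and right ideal domain and is not a division ring. For $f\neq 0$, the module $R/Rf$ is finite dimensional over $L$. This proves everything except injectivity.

Let $0\rightarrow N\rightarrow E\rightarrow M\rightarrow 0$ be an exact sequence of $R$-modules of finite dimension over $L$, and let $s:M\rightarrow E$ be an $L$-linear section. The space $\Hom_L(M,N)$ is an $R$-module with $x\cdot h=xhx^{-1}$. By hypothesis, $xsx^{-1}-s=xhx^{-1}-h$ for some $h$ in it, and $s-h$ is an $R$-linear section. In particular $N/fN\cong\Ext^1_R(R/Rf,N)=0$ for all $f\neq 0$. Every torsion module is a union of such modules $N$, so it is divisible. It is injective by Baer's criterion.
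\end{proof}

A module of dimension $n$ over $L$ can be written as $L^n$, with $x$ acting by $y\mapsto B\sigma(y)$ for some $B\in GL_n(L)$. So the hypothesis asks that all systems $B\sigma(y)-y=c$ be solvable in $L$.

\begin{example}\label{e.countable}
Let $k$ be countable or finite, and start from $k$ with the identity automorphism. Given a system $B\sigma(y)-y=c$ over the field constructed so far, adjoin indeterminates $y_1,\dots,y_n$ and extend $\sigma$ by $\sigma(y)=B^{-1}(y+c)$. The extension is again an automorphism. In countably many steps we can treat every system that appears, obtaining a countable field $L$ over which all systems are solvable. Then $L[x,x^{-1};\sigma]$ is a countable $k$-algebra to which Proposition \ref{p.Laurent} applies.

Over an uncountable $k$, the same construction carried out transfinitely gives an example of dimension $|k|$. So a bound on the size of $R$ is needed in Theorem \ref{t.Dickson} over every field.
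\end{example}

\begin{example}\label{e.Zp}
Let $k$ be a field of characteristic $p>0$, of any cardinality, which has a finite separable extension of degree divisible by $p$. By Galois theory, some finite extension $L_0$ of $k$ has a cyclic extension of degree $p$. In characteristic $p$, the Galois group of the maximal $p$-extension is a free pro-$p$ group \cite[II.2.2]{Se}. So $L_0$ has a Galois extension $L=\bigcup_mL_m$ with group $\ZZ_p$, where $[L_m:L_0]=p^m$. Let $\sigma$ be a topological generator of this group. The $k$-algebra $R=L[x,x^{-1};\sigma]$ has countable dimension, and we check that Proposition \ref{p.Laurent} applies to it.

Let $x$ act on $L^n$ as $B\sigma$, and choose $m$ with $B\in GL_n(L_m)$. The operator $u=\sigma^{p^m}-1$ on $L$ is $L_m$-linear. By the normal basis theorem,
$$L_j\cong L_m[u]/(u^{p^{j-m}})\qquad(j\geq m)$$
as $L_m[u]$-modules. Hence $u$ is locally nilpotent on $L$. It is also surjective, because the proper submodule $L_j$ of $L_{j+1}$ lies in $uL_{j+1}$. Therefore every nonzero polynomial in $L_m[u]$ acts surjectively on $L$.

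Now $x^{p^m}-1$ acts on $L^n$ by the matrix $(1+u)B'-1$ over $L_m[u]$, where
$$B'=B\,\sigma(B)\cdots\sigma^{p^m-1}(B)\in GL_n(L_m).$$
Its determinant is a polynomial in $u$ with leading coefficient $\det B'\neq 0$. Multiplying by the adjugate matrix shows that $x^{p^m}-1$ is surjective on $L^n$, and hence so is its factor $x-1$.
\end{example}

Together with Section \ref{sec.3}, these examples give a complete answer over perfect fields.

\begin{theorem}\label{t.fields}
The following are equivalent for a perfect field $k$.\\
(i) $k$ is uncountable and has no finite extension of degree divisible by its characteristic.\\
(ii) The Dickson splitting conjecture holds for all countably generated $k$-algebras.\\
(iii) Every countably generated left Ore domain over $k$ for which the torsion submodule of each left module splits off is a division algebra.\\
(iv) Every countably generated $k$-algebra which is a left Noetherian left V-ring is semisimple.
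\end{theorem}
\begin{proof}
Condition (i) implies the others by Theorem \ref{t.Dickson} and Corollaries \ref{c.Rotman} and \ref{c.V}. If (i) fails then, since $k$ is perfect, Example \ref{e.countable} or Example \ref{e.Zp} applies. By Proposition \ref{p.Laurent}, the resulting algebra violates each of (ii), (iii) and (iv).
\end{proof}

\begin{example}
Dickson splitting is not left-right symmetric for these algebras. Take Bass's algebra $R=k\cdot 1+J$ \cite{B}, where $J$ consists of the strictly upper triangular $\NN\times\NN$ matrices with finitely many nonzero entries. Each element of $J$ is annihilated on the left by a power of $J$, so $R$ is left semiartinian. No nonzero element is annihilated on the right by $J$, so the right socle is zero. If $k$ satisfies $(*)$, Theorem \ref{t.Dickson} gives a countably generated right module whose semiartinian part does not split off, while splitting holds for all left modules.
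\end{example}

\begin{remark}
In Theorem \ref{t.Dickson}(ii), finitely generated modules do not suffice, as $R=k[t]$ shows. Two questions are left open. The first is the case of uncountable imperfect fields of characteristic $p$ with no separable extension of degree divisible by $p$, which are the only fields not covered above. The second is whether a counterexample can be {\it finitely} generated as an algebra when $(*)$ fails.
\end{remark}

\end{document}
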